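\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}

\title{A Holonomy Minkowski Theorem for Convex Polyhedra\\ in Anti-de Sitter Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

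\begin{document}
\maketitle

\begin{abstract}
We prove an existence theorem of Minkowski type for finite convex polyhedra in $\AdS^3$ with any number of spacelike, timelike, or null faces. The data are based area vectors, with spacelike areas less than $\pi$; this bound always holds for tetrahedra. Such vectors belong to a polyhedron, for some choice of basing paths, exactly when their exponentials close in the universal cover of $\SL(2,\R)$ and generate an irreducible group. There are two exceptional braid orbits. Both have four faces, and both are realized in $\dS^3$. No Gram determinant or copositivity hypothesis is needed. For tetrahedra with fixed paths, we reduce the copositivity criterion of Liu and Pan to the signs of the partial derivatives of the Fricke polynomial. We also show that the de Sitter analogue of the existence theorem is false.
\end{abstract}

\tableofcontents

\section{Introduction}

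Minkowski's existence theorem asks very little of its data. Nonzero vectors in $\R^3$ with distinct directions are the area vectors of a convex polyhedron as soon as they span the space and add up to zero \cite{Min}. The number of faces is arbitrary, and the combinatorial type is part of the conclusion.

In a curved space the sum has to be replaced by a product of Levi--Civita holonomies, one for each face. Haggard, Han, and Riello reconstructed spherical and hyperbolic tetrahedra from such data, and conjectured that a similar construction exists for general polyhedra \cite{HHR}. Liu and Pan treated Lorentzian tetrahedra \cite{LP}. They fix a system of simple paths and show that four closing elements of $\SO^+(1,2)$ come from a finite tetrahedron in $\dS^3$ or $\AdS^3$ under two hypotheses: the Gram matrix and its $3\times3$ principal submatrices are nonsingular, and the signed inverse Gram form is strictly copositive. The second hypothesis fails on open sets of holonomies.

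Polyhedra with more faces have been characterized by metric data. Examples are the dual metrics of Hodgson and Rivin \cite{HR}, their Lorentzian counterparts studied by Schlenker \cite{Sch}, and the angles and induced metrics of ideal AdS polyhedra \cite{DMS}. Those results start from a geometric structure on the boundary. Here only a holonomy representation is given.

We treat every number of faces and remove both hypotheses. To do so we let the basing paths, like the combinatorial type, be part of the conclusion.

\medskip
{\it 1. Polyhedra and the first main result.}

Identify $\R^{1,2}$ with $\mathfrak{sl}(2,\R)$. A face of a polyhedron in $\AdS^3$ has an area vector $E$ along its outward normal, and its spin holonomy is $\exp E$. A spacelike face of area $A$ has $\ip EE=-A^2$. A \emph{path system} is a choice of disjoint arcs along which all area vectors are carried to one base vertex (Definition~\ref{def:paths}). Let $\wt\exp$ be the exponential map of the universal cover of $\SL(2,\R)$.

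\begin{theorem}\label{thm:main}
Let $n\ge4$, and let $E_1,\dots,E_n\in\R^{1,2}$ be nonzero vectors with $\ip{E_i}{E_i}>-\pi^2$. They are the based area vectors of a finite convex polyhedron in $\AdS^3$ with $n$ faces, for some path system, if and only if
\begin{enumerate}
\item[(i)] $\wt\exp E_n\cdots\wt\exp E_1=1$;
\item[(ii)] the matrices $H_i=\exp E_i$ have no common eigenvector in $\mathbb C^2$;
\item[(iii)] $(H_1,\dots,H_n)$ is not an exceptional quadruple (Definition~\ref{def:exc}).
\end{enumerate}
Up to conjugation, the exceptional quadruples form two finite braid orbits. Their holonomies are realized by finite tetrahedra in $\dS^3$.
\end{theorem}

Conditions (i) and (ii) are the curved forms of Minkowski's closure and spanning conditions. Condition (iii) is empty for $n\ge5$. One exceptional orbit prescribes three null faces and a spacelike face of area $4\pi/5$. The other prescribes spacelike faces of areas $2\pi/15$, $2\pi/15$, $2\pi/15$, $14\pi/15$.

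The inequality on $E_i$ concerns spacelike faces only. A hyperbolic triangle has area less than $\pi$, so the theorem describes the holonomies of all finite AdS tetrahedra. In the absence of spacelike faces it gives a complete answer for every $n$.

\begin{corollary}\label{cor:main}
Let $n\ge4$, and let $O_1,\dots,O_n\in\SO^+(1,2)$ be hyperbolic or parabolic with $O_n\cdots O_1=1$. They are based face holonomies of a finite convex polyhedron in $\dS^3$ or $\AdS^3$ if and only if their spin lifts are irreducible and their relative Euler class is zero. The polyhedron can then be chosen in $\AdS^3$.
\end{corollary}

\medskip
{\it 2. Tetrahedra with fixed paths and the second main result.}

For $H_4H_3H_2H_1=1$ in $\SL(2,\R)$, put $t_i=\tr H_i$ and $x=\tr H_2H_1$, $y=\tr H_3H_2$, $z=\tr H_1H_3$. These seven traces satisfy the Fricke equation $\cF=0$, recalled in \eqref{eq:fricke}. Write
\[
X=\partial_x\cF,\qquad Y=\partial_y\cF,\qquad Z=\partial_z\cF,\qquad P_i=-\partial_{t_i}\cF ,
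\]
and let $\cG$ be the trace Gram matrix \eqref{eq:gram}. Set $\mathcal M_{+1}=\dS^3$ and $\mathcal M_{-1}=\AdS^3$.

\begin{theorem}\label{thm:signs}
On the Fricke hypersurface, $\det\cG=-16XYZ$. Four nontrivial closing elements of $\SO^+(1,2)$ are the simple-path holonomies of a finite tetrahedron in $\mathcal M_\sigma$ if and only if they have closing spin lifts such that
\[
\sigma X,\ \sigma Y,\ \sigma Z>0,\qquad \sigma P_i>0,\qquad t_i>-2\qquad(i=1,\dots,4),
\]
and, when $\sigma=+1$, some entry of $\cG$ is positive.
\end{theorem}

\medskip
{\it 3. Method and earlier work.}

A change of path system acts on the holonomies by a braid. The proof of Theorem~\ref{thm:main} divides according to whether traces stay bounded under this action.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.4\linewidth}p{0.54\linewidth}@{}}
\hline
\textbf{Braid orbit}&\textbf{Polyhedron}\\
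\hline
Unbounded&An explicit wedge, obtained after large Dehn twists\\
Bounded, not exceptional&A convex cap, obtained by successive truncations\\
Exceptional&A de Sitter tetrahedron\\
\hline
\end{tabular}
\end{center}

The idea of twisting until a pants decomposition has large traces comes from the work of Gallo, Kapovich, and Marden on projective structures \cite{GKM}. The bounded orbits consist of supra-maximal representations in the sense of Deroin and Tholozan \cite{DT}. For totally elliptic representations, a characterization of this kind is due to Maret \cite{Mar}. With elliptic boundary, infinite supra-maximal orbits are dense by \cite{BFM}, and the finite ones are classified in \cite{BM}. We also need parabolic and hyperbolic boundary, so we argue directly. As in those papers, we reduce to four-holed spheres and use the theorems of Cantat--Loray \cite{CL} and Lisovyy--Tykhyy \cite{LT}, which are stated in Section~\ref{sec:orbits}.

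\medskip
Sections~\ref{sec:conv} and~\ref{sec:poly} set up the conventions and relate holonomies to Gram data. Section~\ref{sec:tet} proves Theorem~\ref{thm:signs} and identifies the exceptional quadruples. Section~\ref{sec:dich} determines the bounded orbits. Wedges are built in Section~\ref{sec:wedge} and caps in Section~\ref{sec:cap}. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and gives the de Sitter counterexample.

\section{Ambient and Tangent Conventions}\label{sec:conv}

The model $\mathcal M_\sigma$ is the quadric $(V,V)=\sigma$, in $\R^{1,3}$ for $\sigma=+1$ and in $\R^{2,2}$ for $\sigma=-1$. An oriented orthonormal frame, not necessarily time-oriented, identifies a tangent space with $\g=\mathfrak{sl}(2,\R)$, where
\[
\ip AB=2\tr AB,\qquad \det(A,B,C)=\ip{[A,B]}C,\qquad H\cdot A=HAH^{-1}.
\]
The traceless part $b(H)=H-\frac12\tr H$ satisfies
\begin{equation}\label{eq:pair}
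\ip{b(H)}{b(H')}=2\tr HH'-\tr H\tr H'.
\end{equation}
Two noncentral matrices commute exactly when their traceless parts are proportional.

For $u,v\in\R^2$ put $u\wedge v=\det(u,v)$ and $Q_A(v)=v\wedge Av$. Define the null vector $\nu_v\in\g$ by $\nu_vu=\frac12(u\wedge v)v$. Then
\[
H\cdot\nu_v=\nu_{Hv},\qquad \ip A{\nu_v}=-Q_A(v)\quad(A\in\g).
\]
If $\gamma\xi=\lambda\xi$ and $\gamma\eta=\lambda^{-1}\eta$, with $|\lambda|>1$ and $\xi\wedge\eta=1$, then as $k\to+\infty$
\begin{equation}\label{eq:limit}
\lambda^{-2k}\gamma^k\cdot A\to2Q_A(\eta)\nu_\xi,\qquad
\lambda^{-2k}\gamma^{-k}\cdot A\to2Q_A(\xi)\nu_\eta .
\end{equation}
For a tuple $(H_i)$ we abbreviate $t_i=\tr H_i$, $b_i=b(H_i)$, and $Q_i=Q_{H_i}$.

\subsection{Lifts and signs}

The universal cover of $\SL(2,\R)$ acts on the line of polar angles of nonzero vectors. We compare its elements pointwise. The translation number $\tau$ is monotone and invariant under conjugation. A nonhyperbolic element has trace $2\cos\tau$ and is either $\ge1$ or $\le1$. A hyperbolic element displaces its eigendirections by $\tau$, which is an even multiple of $\pi$ if the trace is positive and an odd multiple otherwise.

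Call $H$ \emph{principal} if $H\ne1$ and $\tr H>0$. Equivalently, $H=\exp E$ for a unique $E\neq0$ with $\ip EE>-\pi^2$. In that case $b(H)$ is a positive multiple of $E$. The lift $\wt H=\wt\exp E$ has $|\tau|<\pi/2$. It displaces each vector $v$ by less than $\pi$, in the direction given by the sign of $Q_H(v)$.

\begin{lemma}\label{lem:sign}
Suppose that a product of principal lifts displaces $v$ by a nonnegative amount, and that $v$ is not an eigenvector of every factor. Then $Q_H(v)>0$ for some factor $H$. The same holds with both signs reversed.
\end{lemma}
\begin{proof}
Otherwise no factor moves the angle of $v$ forward, and one moves it strictly backward. The factors are increasing maps, so their product moves it strictly backward.
\end{proof}

A nonhyperbolic principal element is \emph{positive} if $\wt H\ge1$ and \emph{negative} if $\wt H\le1$. The sign records the time orientation of $b(H)$. Its \emph{angle} is $\alpha(H)=|\tau(\wt H)|\in[0,\pi/2)$. By \eqref{eq:pair} and the reversed Cauchy--Schwarz inequality,
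\begin{equation}\label{eq:cs}
\tr HH'\le2\cos(\alpha+\alpha')\ \text{ for equal signs},\qquad
\tr HH'\ge2\cos(\alpha-\alpha')\ \text{ for opposite signs}.
\end{equation}
Equality holds exactly when $H$ and $H'$ commute.

\begin{definition}
A tuple $(H_1,\dots,H_n)$ with $n\ge4$ is \emph{admissible} if its entries are principal, $\wt H_n\cdots\wt H_1=1$, and it is irreducible, meaning that it has no common eigenvector in $\mathbb C^2$.
\end{definition}

\subsection{Braid moves}

A \emph{move} is the replacement $(H_i,H_{i+1})\mapsto(H_{i+1},H_{i+1}H_iH_{i+1}^{-1})$, or its inverse. Tuples related by moves are \emph{equivalent}, and entries carry their labels with them. Moves preserve the product and admissibility. An entry, or a block of consecutive entries, can be moved unchanged in either direction, at the cost of conjugating the entries it passes. Conjugating a block by its own product is also a composition of moves. We call it a \emph{twist}.

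\begin{lemma}\label{lem:noncomm}
In an irreducible tuple of nonhyperbolic principal elements, the entries with any two given labels can be made adjacent and noncommuting.
\end{lemma}
\begin{proof}
Move them to positions $1$ and $2$. If they commute, move to position $3$ an entry that does not commute with them. Twisting $(H_2,H_3)$ replaces $b_2$ by $H_3\cdot b_2$. This is not proportional to $b_2$, because $\R b_3$ is the only line in $\g$ preserved by $H_3$.
\end{proof}

\section{Polyhedra, Path Systems, and Gram Data}\label{sec:poly}

A \emph{finite convex polyhedron} is a set $\cP=C\cap\mathcal M_\sigma$, where $C=\{V:(V,N_i)\le0\text{ for all }i\}$ is a pointed polyhedral cone with nonempty interior and $\sigma(V,V)>0$ on $C\setminus\{0\}$. We orient $\partial\cP$ as a boundary.

The normal $N_i$ is parallel along the face $F_i$. On $F_i$, the two-form $(u,v)\mapsto[u,v]$ equals $N_i$ times a positive area form. Its integral is the \emph{area vector} $E_i$, a positive multiple of $N_i$. In a frame with $N_i$ constant the connection on $F_i$ is abelian, so Stokes' formula gives the boundary holonomy $\exp(-\sigma E_i)$ \cite[Section IV]{LP}.

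If $F_i,F_j,F_l$ surround a trivalent vertex counterclockwise, then
\begin{equation}\label{eq:orient}
\det(N_i,N_j,N_l)<0 .
\end{equation}
Indeed, the three outward covectors have positive determinant, and raising indices in signature $(1,2)$ reverses the sign.

\begin{definition}\label{def:paths}
A \emph{path system} consists of a base vertex with a frame, and simple arcs in $\partial\cP$ from that vertex to an interior point of each face. The arcs are otherwise disjoint, and leave the vertex in the counterclockwise order $1,\dots,n$.
\end{definition}

With the $n$ endpoints removed, $\partial\cP$ retracts onto the edge graph. The $i$-th arc thus determines a loop $\ell_i$ that follows edges to $F_i$, runs once around $\partial F_i$, and returns the same way. These loops satisfy $\ell_n\cdots\ell_1=1$. Transport along the edges gives the \emph{based} area vectors, still written $E_i$. The simple paths of \cite{HHR,LP} form a path system.

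We say that $\cP\subset\AdS^3$ \emph{realizes} a principal tuple $(H_i)$ if, for some path system, its based area vectors are the principal logarithms of the $H_i$. Exchanging two neighboring arcs performs a move. Changing the frame conjugates the tuple by an element of $\mathrm{GL}(2,\R)$. Realizability is invariant under both operations.

\begin{lemma}\label{lem:nec}
The based area vectors of a finite convex polyhedron in $\mathcal M_\sigma$ satisfy
\[
\wt\exp(-\sigma E_n)\cdots\wt\exp(-\sigma E_1)=1 .
\]
If the face holonomies are nontrivial, their spin lifts are irreducible.
\end{lemma}
\begin{proof}
Choose a frame field on the contractible set $\cP$. Parallel transport along a path is then a path in the structure group, hence an element of its universal cover. Each face is a disc, so passing to a frame with $N_i$ constant only conjugates the lifted holonomy. The abelian computation therefore holds in the cover, and $\ell_n\cdots\ell_1=1$ gives the relation.

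The normals at a vertex span $\g$. Up to scale, they are images of the $E_i$ under the holonomy group. A common eigenvector would place all these images in one two-dimensional subalgebra of $\g\otimes\mathbb C$.
\end{proof}

Conversely, a closing principal tuple defines a flat $\g$-bundle on the $n$-punctured sphere, with a parallel section $b_i$ near the $i$-th puncture. Let $\mathcal T$ be a triangulation whose vertices are the punctures. Transport along an edge defines a number $\ip{b_i}{b_j}$, and transport within a triangle defines a number $\det(b_i,b_j,b_l)$.

\begin{lemma}\label{lem:rec}
Suppose that $\det(b_i,b_j,b_l)<0$ on each counterclockwise triangle. Let $\cP\subset\AdS^3$ be a finite convex polyhedron dual to $\mathcal T$ such that $(N_i,N_j)=\ip{b_i}{b_j}$ whenever $i=j$ or $ij$ is an edge. If its spacelike faces have area less than $2\pi$, then $\cP$ or its mirror image realizes the tuple.
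\end{lemma}
\begin{proof}
Reflect $\cP$ if necessary, so that the orientations of the two spheres agree. At each vertex, $b_i\mapsto N_i$ defines an isometry onto the tangent space. It preserves orientation by \eqref{eq:orient}. Along an edge of $\cP$, the flat transport and the Levi--Civita transport agree on two independent normals. An element of $\SO(1,2)$ fixing two independent vectors is trivial, so the transports coincide. Each based area vector is therefore a positive multiple of $b_i$ with the prescribed holonomy. This determines it, given the bound $2\pi$ in the spacelike case.
\end{proof}

A \emph{truncation polyhedron} is one whose combinatorial type arises from a tetrahedron by repeatedly cutting off a vertex.

\begin{lemma}\label{lem:open}
Suppose that a finite truncation polyhedron realizes a principal tuple. Then every nearby closing tuple is realized with the same combinatorial type and paths. The polyhedron and its base frame can be chosen continuously.
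\end{lemma}
\begin{proof}
Scale the normals so that they correspond to the $b_i$, and order them as in the truncation process. The first four are independent, so their Gram matrix can be factored continuously. Each later normal $N$ must have prescribed products with itself and with three earlier normals. These four vectors are independent, because $N$ is a trivalent vertex of the convex cone spanned by the normals so far. The implicit function theorem gives $N$. Simplicity, finiteness, and the inequalities in Lemma~\ref{lem:rec} are open conditions, so that lemma applies.
\end{proof}

\section{Tetrahedra and the Relative Character Surface}\label{sec:tet}

For a closing quadruple put
\[
\omega_x=t_1t_2+t_3t_4,\quad \omega_y=t_1t_4+t_2t_3,\quad \omega_z=t_1t_3+t_2t_4,\quad
\omega_4=\sum_it_i^2+t_1t_2t_3t_4 .
\]
The Fricke polynomial and the trace Gram matrix of \cite{LP} are
\begin{equation}\label{eq:fricke}
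\cF=x^2+y^2+z^2+xyz-\omega_xx-\omega_yy-\omega_zz+\omega_4-4,
\end{equation}
\begin{equation}\label{eq:gram}
\cG=\begin{pmatrix}
t_1^2-4&2x-t_1t_2&2z-t_1t_3&2y-t_1t_4\\
2x-t_1t_2&t_2^2-4&2y-t_2t_3&2z-t_2t_4\\
2z-t_1t_3&2y-t_2t_3&t_3^2-4&2x-t_3t_4\\
2y-t_1t_4&2z-t_2t_4&2x-t_3t_4&t_4^2-4
\end{pmatrix}.
\end{equation}
A \emph{relabeling} permutes the $t_i$, and permutes $x,y,z$ in the same way as the partitions $12|34$, $23|14$, $13|24$. It preserves $\cF$ and permutes the rows and columns of $\cG$.

\subsection{The sign criterion}

The following identities, and their relabelings, hold on $\cF=0$:
\begin{gather}
(\adj\cG)_{ii}=-4P_i^2,\qquad(\adj\cG)_{14}=4P_1P_4-8XZ,\qquad\det\cG=-16XYZ,\label{eq:id1}\\
P_1XZ+P_2XY+P_3YZ-P_1P_2P_3=t_4XYZ.\label{eq:id2}
\end{gather}
The first is in \cite{LP}. The others are proved in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Put $A_{ij}=-P_iP_j(\adj\cG)_{ij}$. By \cite[Section VIII]{LP}, the quadruple comes from a finite tetrahedron in $\mathcal M_\sigma$ with the simple paths exactly when $\sigma\det\cG<0$, every $P_i\ne0$, and the following three tests are passed. The outcome does not depend on the closing lifts.
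\begin{enumerate}
\item[(a)] $A_{ij}+4P_i^2P_j^2>0$ for $i\ne j$.
\item[(b)] Either $t_4^2<4$, or $4P_1^2P_2^2P_3^2+P_3^2A_{12}+P_2^2A_{13}+P_1^2A_{23}>0$; likewise for the other labels.
\item[(c)] Either $\det\cG>0$, or $P_iP_j\cG_{ij}>0$ for some $i,j$.
\end{enumerate}
By \eqref{eq:id1}, test (a) reads $P_1P_4XZ>0$, together with its relabelings. It implies $P_1P_2P_3P_4>0$. Changing the signs of an even number of lifts changes the signs of the corresponding $P_i$, so we can give the $P_i$ a common sign. Test (a) then says that $X,Y,Z$ have a common sign, and this sign is $\sigma$ by \eqref{eq:id1}. Changing all four lifts reverses the $P_i$ and fixes $X,Y,Z$. So we can arrange $\sigma P_i>0$. Conversely, these seven signs imply (a) and $\sigma\det\cG<0$.

By \eqref{eq:id2}, the polynomial in (b) equals $8t_4P_1P_2P_3XYZ$. For the chosen lifts, (b) therefore says $t_i>-2$. Test (c) becomes the stated condition on the entries of $\cG$.
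\end{proof}

\subsection{Bounded orbits and exceptional quadruples}\label{sec:orbits}

The \emph{Vieta group} is generated by the involutions $x\mapsto x-X$, $y\mapsto y-Y$, and $z\mapsto z-Z$ of the surface $\cF=0$. The move on $(H_1,H_2)$ exchanges $t_1,t_2$ and sends $(x,y,z)$ to $(x,z-Z,y)$. In the same way every move acts as a Vieta involution followed by a relabeling. Moves on the first three entries already give all three involutions.

We use two published results. Say that the coefficients $(\omega_x,\omega_y,\omega_z,\omega_4)$ are \emph{unitary} if they arise from some traces $t_i\in[-2,2]$. Let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}[Cantat--Loray {\cite[Theorem C and the discussion preceding it]{CL}}]\label{thm:CL}
The fixed points of the Vieta group are the singular points of the surface. They are the characters that are reducible or have a central entry. If an orbit is bounded and infinite, then the coefficients are unitary, and the orbit is dense in the unique bounded component of the smooth part of the real surface.
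\end{theorem}

\begin{theorem}[Lisovyy--Tykhyy {\cite[Theorem 1, Table 4, and Section 3]{LT}}]\label{thm:LT}
Up to permuting the coordinates and changing the signs of two of them, a finite orbit with more than one point falls under one of these cases:
\begin{enumerate}
\item[(1)] $\omega_y=\omega_z=0$;
\item[(2)] $\omega_x=2$, $\omega_y=\omega_z$, and $\omega_4=5$;
\item[(3)] $\omega_x=\omega_y=\omega_z=\omega_4/3$;
\item[(4)] it is one of $45$ sporadic orbits, all of which have unitary coefficients.
\end{enumerate}
Exactly four sporadic orbits have $\omega_4>8$. Their sizes are $6,9,10,15$. Their coefficients are, respectively, those of the traces
\[
(\varphi,\varphi,1,\varphi^{-1}),\qquad(\varphi,\varphi,\varphi,1),\qquad(\varphi,\varphi,\varphi,\varphi),\qquad(\varphi,\varphi,1,1).
\]
\end{theorem}

\begin{definition}\label{def:exc}
A closing quadruple is \emph{exceptional} if, after relabeling, $t_i=2\cos\alpha_i$ and its data appear in one row of this table.
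\[
\begin{array}{c|c|c|c}
&(\alpha_1,\alpha_2,\alpha_3,\alpha_4)&\omega_x=\omega_y=\omega_z&(x,y,z)\text{, up to permutation}\\ \hline
\mathrm{I}&(0,0,0,2\pi/5)&3+\sqrt5&(\varphi,\varphi,\varphi),\ (1,\varphi,\varphi),\ (1,\varphi,2)\\
\mathrm{II}&(1,1,1,7)\,\pi/15&2+\sqrt5&(1,\varphi,\varphi),\ (\varphi^{-1},\varphi,\varphi),\ (1,1,\varphi)
\end{array}
\]
\end{definition}

Substitution shows that the rows are Vieta orbits, of sizes $10$ and $9$. They belong to icosahedral solutions of Painlev\'e VI \cite{DM,Bo}.

They do come from admissible quadruples. At the first point of either row, the commutator of $H_1,H_2$ has trace greater than $2$. So the character is irreducible and is realized in $\SL(2,\R)$. By \eqref{eq:cs} we may take $H_1,H_2,H_3$ positive and $H_4$ negative. Then $\tau(\wt H_4\wt H_3)\in[-\alpha_4,\alpha_3]$, and the value of $x$ forces it to be negative. Since $\tau(\wt H_2\wt H_1)\in[0,2\pi)$, the lifts close.

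\begin{lemma}\label{lem:exc}
An exceptional quadruple is not realized in $\AdS^3$. Its holonomies are those of a finite tetrahedron in $\dS^3$.
\end{lemma}
\begin{proof}
Any two path systems on a tetrahedron differ by moves and a conjugation. By Theorem~\ref{thm:signs}, an AdS realization requires a point of the orbit with $XYZ<0$ and $P_1P_2P_3P_4>0$. Neither product depends on the lifts or on the labeling.

In row I, $XYZ$ is positive, negative, and zero at the three listed points. At the second point,
\[
(P_1,P_2,P_3,P_4)=(3-2\varphi,\ 3-2\varphi,\ \varphi^{-1},\ 2\varphi-4),
\]
and the product is negative. In row II, $XYZ$ is positive at the first point and zero at the other two. This excludes $\AdS^3$.

At the first points, $(X,Y,Z;P_1,\dots,P_4)$ equals, to two decimals,
\[
(0.62,0.62,0.62;\ 1,1,1,0.47)\qquad\text{and}\qquad(0.38,0.62,0.62;\ 0.75,0.75,1.83,0.38).
\]
Also $\cG_{14}>0$ at both. Theorem~\ref{thm:signs} gives the de Sitter tetrahedra.
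\end{proof}

\begin{lemma}\label{lem:four}
Consider an irreducible closing quadruple of principal elements with a bounded Vieta orbit. Then no entry is hyperbolic. If the orbit is finite and the angles satisfy $\alpha_1+\alpha_2+\alpha_3<\alpha_4$, the quadruple is exceptional.
\end{lemma}
\begin{proof}
The orbit is not a fixed point. All coefficients are positive, so case (1) and the sign changes in Theorem~\ref{thm:LT} play no role.

In case (2) we have $(t_1-t_2)(t_3-t_4)=0$, say $t_3=t_4=s$. The other two equations give $\{t_1,t_2\}=\{1,2-s^2\}$. In case (3), three traces have a common value $s$ and the fourth is $3s-s^3$, so $s<\sqrt3$. No trace exceeds $2$ in either case.

In all remaining cases the coefficients are unitary. Writing $t_i=2\cos\alpha_i$ with complex $\alpha_i$, the quartic
\begin{multline}\label{eq:quartic}
(s^2-4)(s^2-\omega_xs+\omega_4-4)+\omega_y^2+\omega_z^2-\omega_y\omega_zs\\
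=(s^2-t_1t_2s+t_1^2+t_2^2-4)(s^2-t_3t_4s+t_3^2+t_4^2-4)
\end{multline}
has roots $2\cos(\alpha_1\pm\alpha_2)$ and $2\cos(\alpha_4\pm\alpha_3)$. The left side depends only on the coefficients, so these roots lie in $[-2,2]$. Hence every $\alpha_i$ is real.

Now assume $\alpha_1+\alpha_2+\alpha_3<\alpha_4<\pi/2$. Then
\[
\omega_4>t_1^2+t_2^2+t_3^2\ge12-4\sin^2(\alpha_1+\alpha_2+\alpha_3)>8 .
\]
This excludes case (2). In case (3) the three equal angles would be less than $\pi/6$, contrary to $s<\sqrt3$. Four sporadic orbits remain. For each of them, \eqref{eq:quartic} determines the ordered numbers
\[
|\alpha_1-\alpha_2|\le\alpha_1+\alpha_2<\alpha_4-\alpha_3\le\alpha_4+\alpha_3 .
\]
In units of $\pi/15$ they are $(0,1,6,11)$, $(0,2,6,8)$, $(0,0,6,6)$, and $(0,0,6,10)$. The first and last give $\alpha_4>\pi/2$. The other two are rows II and I.
\end{proof}

\section{Bounded and Unbounded Holonomy Data}\label{sec:dich}

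An admissible tuple is \emph{bounded} if the traces $\tr H_iH_j$ are bounded over all equivalent tuples. It is a \emph{cap} if it has no hyperbolic entry and exactly $n-1$ entries have the same sign. We show that bounded tuples are caps, and that unbounded tuples supply large positive traces.

Suppose that $\gamma=H_2H_1$ is hyperbolic, with $\lambda,\xi,\eta$ as in \eqref{eq:limit}. Twisting the first two entries gives
\begin{equation}\label{eq:twist}
\lambda^{-2k}\ip{\gamma^k\cdot b_i}{b_j}\to-2Q_i(\eta)Q_j(\xi)\qquad(i\le2<j).
\end{equation}
Twisting in the other direction exchanges $\xi$ and $\eta$.

\begin{lemma}\label{lem:commute}
In a bounded tuple, if $\gamma=H_2H_1$ is hyperbolic, then it commutes with $H_1,H_2$ or with all of $H_3,\dots,H_n$.
\end{lemma}
\begin{proof}
Suppose not, and say $Q_i(\eta)\ne0$ for some $i\le2$. By \eqref{eq:twist}, $Q_j(\xi)=0$ for all $j>2$. Then $Q_j(\eta)\ne0$ for some $j>2$, and so $Q_1(\xi)=Q_2(\xi)=0$. Thus $\xi$ is a common eigenvector, which is a contradiction.
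\end{proof}

\begin{prop}\label{prop:bounded}
A bounded admissible tuple is a cap.
\end{prop}
\begin{proof}
\emph{Step 1: no entry is hyperbolic.} We use induction on $n$. The case $n=4$ is Lemma~\ref{lem:four}. Let $n\ge5$ and suppose that some entry is hyperbolic.

First assume that a product of two entries, in some equivalent tuple, is hyperbolic. By Lemma~\ref{lem:commute} we can find two adjacent commuting hyperbolic entries whose product is not $1$. Merging them gives an admissible $(n-1)$-tuple with a hyperbolic entry. It is bounded, because the Fricke equation bounds the trace of a triple product in terms of single and pair traces. This contradicts the induction hypothesis. So no pair product is hyperbolic.

Let $H_1$ be hyperbolic with eigenvector $\xi$. By Lemma~\ref{lem:sign} there are entries $H_\pm$ with $\pm Q_{H_\pm}(\xi)>0$. Move them, in their given order, to positions $2$ and $3$. The triple $(H_1,H_2,H_3)$ is irreducible. Indeed, on a common eigenvector both $H_2H_1$ and $H_3H_1$ would have eigenvalue $1$, and then $H_3H_2$ would be hyperbolic.

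As pair products are not hyperbolic, their action on $\xi$ gives $\wt H_+\wt H_1\ge1$ and $\wt H_-\wt H_1\le1$, in either order of the factors. By symmetry we may assume $\wt H_3\wt H_2\le1$. Grouping the factors cyclically in two ways gives
\[
-\pi/2<\tau(\wt H_-)\le\tau(\wt H_3\wt H_2\wt H_1)\le\tau(\wt H_1)=0 .
\]
Thus $H_3H_2H_1$ has positive trace. It is not $1$, since $H_3H_2$ is not hyperbolic. The triple and the inverse of its product now contradict Lemma~\ref{lem:four}.

\emph{Step 2: the signs.} Both signs occur, because the lifts close. Suppose that each occurs at least twice. Let $H_1$ be an entry of least angle, and let $H_2,H_3$ have the opposite sign. By Step 1 and Lemma~\ref{lem:commute}, no pair product is hyperbolic. If $H_1$ and $H_2$ do not commute, \eqref{eq:cs} gives
\[
2\ge\tr K>t_2,\qquad K=H_2H_1 .
\]
By Lemma~\ref{lem:noncomm} it follows that $H_2$ is elliptic, and so is $H_3$.

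Take $H_1,H_2$ noncommuting. If $K$ were parabolic, $\ip{K^k\cdot b_1}{b_3}$ would be a quadratic polynomial in $k$ with leading coefficient proportional to $\ip{b_1}{b(K)}\ip{b(K)}{b_3}\neq0$. So $K$ is elliptic. For elliptic $H$ let $\hat b(H)$ be the unit vector along $b(H)$, and put
\[
d(H)=\ip{b_1}{\hat b(H)}^2+\ip{b_1}{b_1}=4\,\frac{\tr(H_1HH_1^{-1}H^{-1})-2}{4-(\tr H)^2}.
\]
The commutator trace is the same for $H_2$ and $K$. Hence
\[
d(K)=\frac{4-t_2^2}{4-(\tr K)^2}\,d(H_2).
\]
Here $d(H_2)>0$. The factor exceeds $1$, and by \eqref{eq:pair} it increases with $d(H_2)$.

The mean of $\ip{K^k\cdot b_1}{\hat b(H_3)}$ over $k$ is $-\ip{b_1}{\hat b(K)}\ip{\hat b(K)}{\hat b(H_3)}$. The last factor has absolute value at least $1$. After a suitable number of twists we therefore have $d(H_3)\ge d(K)$. Now exchange the roles of $H_2$ and $H_3$, and repeat. The values of $d$ grow at least geometrically, which contradicts boundedness.
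\end{proof}

\begin{lemma}\label{lem:large}
Fix a label in an unbounded admissible tuple. There are equivalent tuples in which the product of that entry with another entry has arbitrarily large positive trace.
\end{lemma}
\begin{proof}
Arrange that $\gamma=H_2H_1$ has very large absolute trace. Then neither $(H_1,H_2)$ nor $(H_3,\dots,H_n)$ has a common eigenvector, since otherwise $|\lambda|$ would be at most a product of spectral radii of entries. The lifted products of these two blocks displace both $\xi$ and $\eta$ by $\tau$ and $-\tau$, respectively, where $\tau=\tau(\wt H_2\wt H_1)$. Lemma~\ref{lem:sign} gives $i\le2<j$ with $Q_i(\eta)Q_j(\xi)<0$. By \eqref{eq:twist}, pair traces are unbounded above.

Start again with $\tr\gamma$ large and positive. Two principal lifts displace by less than $2\pi$ in total, so now $\tau=0$. By Lemma~\ref{lem:sign}, each block contains both signs of $Q(\xi)$ and both signs of $Q(\eta)$. If the chosen entry does not commute with $\gamma$, then \eqref{eq:twist} or its reverse finishes the proof.

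If it commutes with $\gamma$, first conjugate it by an entry $H$ of its own block that does not, using moves within the block. The result does not commute with $\gamma$, because a matrix of nonzero trace cannot exchange the two eigenlines.
\end{proof}

\section{Orientation and Convexity of Wedges}\label{sec:wedge}

A \emph{wedge} has two faces $F_p,F_q$ sharing an edge, and a chain of faces $F_1,\dots,F_m$, each adjacent to both. We first describe a limiting wedge whose edge $F_p\cap F_q$ lies at infinity, and then push that edge into $\AdS^3$.

\subsection{Good tuples}

Let $(H_1,\dots,H_m)$ be principal, with $m\ge2$, and put $\Gamma_j=H_j\cdots H_1$. For $p,q\in\g$ define
\[
w_j=-\bigl(\ip{b_j}p,\ \ip{b_j}{\Gamma_j\cdot q}\bigr)\in\R^2 .
\]
Here $\Gamma_j$ may be replaced by $\Gamma_{j-1}$, since $H_j$ fixes $b_j$. When $w_j,w_{j+1}$ are independent, let $S_j$ be the symmetric $2\times2$ matrix with
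\[
w_i^\top S_jw_l=\ip{b_i}{b_l}\qquad(i,l\in\{j,j+1\}).
\]
It is unchanged when $b_j$ or $b_{j+1}$ is rescaled.

\begin{definition}
The pair $(p,q)$ \emph{fits} the tuple if the following hold for some $1\le r<m$.
\begin{enumerate}
\item[(W1)] $w_j=a_j(1,-\rho_j)$, where $a_j>0$ for $j\le r$, $a_j<0$ for $j>r$, and
\[
\rho_{r+1}>\dots>\rho_m>\rho_1>\dots>\rho_r>0.
\]
\item[(W2)] $\det(b_j,b_{j+1},p)<0$ and $\det(b_{j+1},b_j,\Gamma_j\cdot q)<0$ for $j<m$.
\item[(W3)] $v^\top S_jv>0$ for $j<m$ and all $0\ne v\in\R^2_{\ge0}$.
\item[(W4)] Both diagonal entries of $S_j$ decrease strictly from $S_1$ to $S_r$, and increase strictly from $S_r$ to $S_{m-1}$.
\end{enumerate}
The tuple is \emph{good} if $\Gamma_m\xi=\lambda\xi$ for some $\xi\neq0$ and $\lambda>1$, and $(\epsilon\nu_\xi,-\epsilon\nu_\xi)$ fits for some sign $\epsilon$.
\end{definition}

Fitting is an open condition, preserved by positive rescalings of $p$ and $q$. For a good tuple, $w_j=\epsilon(Q_j(\xi),-Q_j(\Gamma_j\xi))$. Hence
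\begin{equation}\label{eq:ends}
\rho_1=1,\qquad\rho_m=\lambda^2,\qquad\epsilon=\sgn Q_1(\xi)=-\sgn Q_m(\xi).
\end{equation}

\begin{lemma}\label{lem:pair}
A principal pair is good if its product has an eigenvalue $\lambda>\max(t_1/t_2,t_2/t_1)$ and the pair is irreducible.
\end{lemma}
\begin{proof}
Put $s=Q_1(\xi)\neq0$ and $\epsilon=\sgn s$. In the basis $(\xi,H_1\xi)$,
\[
H_1=\begin{pmatrix}0&-1\\1&t_1\end{pmatrix},\qquad H_2=\begin{pmatrix}t_2&\lambda\\-\lambda^{-1}&0\end{pmatrix}.
\]
This gives $w_1=|s|(1,-1)$ and $w_2=|s|(-\lambda^{-1},\lambda)$, so (W1) holds. The determinants in (W2) are $-|s|(t_2-t_1/\lambda)$ and $-|s|(\lambda t_1-t_2)$. The rays of $\R^2_{\ge0}$ are spanned by $w_1+\theta w_2$ with $\lambda^{-1}\le\theta\le\lambda$, and there
\[
\ip{b_1+\theta b_2}{b_1+\theta b_2}=(t_1-\theta t_2)^2+4(\lambda-\theta)(\theta-\lambda^{-1})>0 .
\]
This is (W3). Condition (W4) is empty.
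\end{proof}

\begin{lemma}\label{lem:extend}
Let $(H_1,\dots,H_{m-1})$ be good, with product $\delta$ of eigenvalue $\mu>1$. Let $H$ be principal with trace $t$, and let $H\delta$ have an eigenvalue $\lambda>1$. If
\begin{equation}\label{eq:gap}
\mu>\lambda\max(t,2/t),
\end{equation}
then $(H_1,\dots,H_{m-1},H)$ is equivalent to a good tuple.
\end{lemma}
\begin{proof}
Let $H\delta\xi=\lambda\xi$, and let $\epsilon$ be the sign of the good block. If $\xi$ were an eigenvector of $H$, the eigenvalue would be $\lambda\mu^{\pm1}$. Real eigenvalues of $H$ lie between $1/t$ and $t$, so \eqref{eq:gap} rules this out. There are two cases.
\begin{enumerate}
\item[(A)] If $\sgn Q_H(\xi)=-\epsilon$, leave $H$ last, and put $\xi'=\delta\xi$.
\item[(B)] If $\sgn Q_H(\xi)=\epsilon$, move $H$ to the front, and put $\xi'=H\xi$. The block is conjugated and stays good with sign $\epsilon$. We again call its product $\delta$, so now $\delta H\xi=\lambda\xi$.
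\end{enumerate}
Let $\zeta$ and $\eta$ be eigenvectors of $\delta$ for $\mu$ and $\mu^{-1}$. Then $\xi\wedge\eta\ne0$, and
\begin{equation}\label{eq:ratio}
\frac{\xi'\wedge\eta}{\xi\wedge\eta}=\mu\ \text{ in case (A)},\qquad
\frac{\xi'\wedge\eta}{\xi\wedge\eta}=\frac\lambda\mu\ \text{ in case (B)}.
\end{equation}
Conjugate the block by $\delta^{-k}$. We claim that $(\epsilon\nu_\xi,-\epsilon\nu_\xi)$ fits the resulting tuple for large $k$.

\emph{Within the block.} The data are those of the untwisted block with $p=\epsilon\nu_{\delta^k\xi}$. The second vector is $q=-p$ in case (A), and $q=-\epsilon\nu_{\delta^k\xi'}$ in case (B). After division by $\mu^{2k}$, they converge to positive multiples of $\epsilon\nu_\zeta$ and $-\epsilon\nu_\zeta$. So all conditions internal to the block hold for large $k$, and its matrices $S_j$ tend to $0$.

\emph{Condition (W1).} In case (A), the first and last values of $\rho$ in the block tend to $1$ and $\mu^2$, while $H$ has $\rho=\lambda^2$ and $a<0$. In case (B), they tend to $\lambda^2/\mu^2$ and $\lambda^2$, while $H$ has $\rho=1$ and $a>0$. Since $\mu>\lambda>1$, (W1) holds in both cases.

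\emph{Condition (W2) at the junction.} Put $b=b(H)$. By \eqref{eq:limit} and \eqref{eq:ends}, the traceless part of the entry next to $H$ converges, after positive rescaling, to $-\epsilon\nu_\eta$ in case (A) and to $\epsilon\nu_\eta$ in case (B). In both cases the two determinants converge to
\[
\det(b,\nu_\eta,\nu_v)=(v\wedge\eta)(bv\wedge\eta),\qquad v=\xi,\ \xi'.
\]
Use $b=H-t/2=t/2-H^{-1}$ and \eqref{eq:ratio}. The two values are positive multiples of $\lambda/\mu-t/2$ and $t/2-\mu/\lambda$, in some order. Both are negative by \eqref{eq:gap}.

\emph{Conditions (W3) and (W4) at the junction.} Let $\Pi$ be the plane spanned by $b$ and $\nu_\eta$. The map
\[
\Pi\to\R^2,\qquad A\mapsto\epsilon\bigl(-\ip A{\nu_\xi},\ \ip A{\nu_{\xi'}}\bigr)
\]
is invertible, because the two limiting values of $\rho$ differ. The junction matrix converges to the matrix $S$ of $\ip\cdot\cdot|_\Pi$ in these coordinates.

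A vector of $\Pi$ on a coordinate axis is orthogonal to one of the null vectors $\nu_\xi,\nu_{\xi'}$. Neither of these lies in $\Pi$, by the previous paragraph. Such a vector is therefore spacelike, so $S$ has positive diagonal. The null vector $\nu_\eta$ has coordinates of opposite signs, which forces $S_{12}>0$. This proves (W3). It also proves (W4), since the other matrices tend to $0$.
\end{proof}

\subsection{Construction of the polyhedron}

\begin{prop}\label{prop:wedge}
Let $(H_1,\dots,H_m,K,L)$ be a closing principal tuple. Suppose that $(H_1,\dots,H_m)$ is good, and that $(K,L)$ satisfies the hypotheses of Lemma~\ref{lem:pair}. Then the tuple is realized by a finite wedge in $\AdS^3$.
\end{prop}
\begin{proof}
Put $\gamma=\Gamma_m$, with $\lambda,\xi,\eta$ as in \eqref{eq:limit}. The pair $(K,L)$ is good with eigenvector $\eta$. By \eqref{eq:ends}, the move to $(L,LKL^{-1})$ reverses its sign. So we may assume that both blocks have the same sign $\epsilon$.

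Conjugate $K$ and $L$ by $\gamma^k$, and rescale their traceless parts to
\[
p_k=\frac{\gamma^k\cdot b(K)}{2\lambda^{2k}|Q_K(\eta)|}\to\epsilon\nu_\xi,\qquad
q_k=\frac{\gamma^k\cdot b(L)}{2\lambda^{2k}|Q_L(\eta)|}\to-\epsilon\nu_\xi .
\]
Their Gram matrix is $\lambda^{-4k}G_*$ for a fixed matrix $G_*$. We verify the hypotheses of Lemma~\ref{lem:rec} for large $k$. Positive rescalings do not affect them.

\emph{Step 1: orientation.} Join the punctures in cyclic order, dividing the sphere into two polygons. Triangulate the polygon containing the base point by diagonals from $p$, and the other by diagonals from $q$. This triangulation is dual to a wedge. Seen across the side that follows puncture $j$, the vector at $q$ is $\Gamma_j\cdot q_k$. So the counterclockwise triangles give the determinants in (W2), together with
\[
\det(p_k,q_k,b_1)\qquad\text{and}\qquad\det(p_k,b_m,\gamma\cdot q_k).
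\]
Those in (W2) are negative for large $k$. Conjugate the other two by $\gamma^{-k}$. By \eqref{eq:limit}, $b_1$ and $b_m$ then tend, up to positive scale, to $\epsilon\nu_\eta$ and $-\epsilon\nu_\eta$. Also $\gamma\cdot b(L)=K^{-1}\cdot b(L)$. The two limits are thus the determinants (W2) of the pair $(K,L)$, which are negative.

\emph{Step 2: the limiting cone.} Let $w_j,S_j$ be the data of the good tuple $(H_1,\dots,H_m)$. Use coordinates $V=(u,v)\in\R^2\times\R^2$. For a symmetric $2\times2$ matrix $G$, pair linear forms $f=w\cdot u+s\cdot v$ by
\[
(f,f')=-w\cdot s'-w'\cdot s+s^\top Gs' .
\]
This is dual to the form of signature $(2,2)$ given by
\begin{equation}\label{eq:form}
-(V,V)=2u\cdot v+u^\top Gu .
\end{equation}
In this step $G=0$.

Choose matrices $T_1,\dots,T_{m-1}$ with $T_j+T_j^\top=S_j$ and $T_j^\top w_j=T_{j-1}^\top w_j$. The second equation can be solved for the skew part of $T_j$, because $w_j^\top(S_j-S_{j-1})w_j=0$. Define
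\[
f_p=v_1,\qquad f_q=v_2,\qquad f_j=w_j\cdot(u-T_jv)=w_j\cdot(u-T_{j-1}v),
\]
using whichever expression is defined when $j=1$ or $j=m$. These forms have the limiting Gram data on all vertices and edges of the triangulation.

We have $T_j-T_{j-1}=w_j^\perp c_j^\top$ for some $c_j\in\R^2$, where $w_j^\perp=a_j(\rho_j,1)$. The diagonal of $S_j-S_{j-1}$ is $2a_j(\rho_jc_{j1},c_{j2})$. By (W4), both entries of $c_j$ are negative. By (W1), $w_i\wedge w_l>0$ for all $i<l$. For $0\ne v\ge0$ and $i<j$ we obtain
\[
f_i(T_jv,v)=\sum_{l=i+1}^{j}(w_l\wedge w_i)(c_l\cdot v)>0 .
\]
The same computation gives $f_i(T_jv,v)>0$ for $i>j+1$.

Let $C$ be the cone on which all the forms are nonnegative. Its fiber over $0\ne v\ge0$ is thus a convex polygon with vertices $T_1v,\dots,T_{m-1}v$. By \eqref{eq:ends}, the recession cone of this polygon is
\[
C_0=\{u: u_2\le u_1\le\lambda^2u_2\},
\]
and $C_0$ is also the fiber over $v=0$. Hence $C$ is pointed, simple, and of wedge type. Nonzero vectors of $C_0$ have positive entries. By (W3), on the part of $C$ where $v\neq0$,
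\begin{equation}\label{eq:pos}
2u\cdot v\ge\min_jv^\top S_jv>0 .
\end{equation}

\emph{Step 3: the finite cone.} Now take $G=\lambda^{-4k}G_*$ and keep $f_p,f_q$. The forms $f_p,f_q,f_{j-1},f_j$ are independent. By the implicit function theorem we can perturb $f_1,\dots,f_m$ in turn so that the Gram data become exactly those of $b_1,\dots,b_m,p_k,q_k$. The resulting cones converge to $C$ and have the same combinatorial type.

For the pair $(K,L)$, the two vectors defining $G_*$ have $w$-coordinates $\frac12(1,-1)$ and $\frac12(-1,\lambda^2)$. Their combination with coefficients $u$ lies in $\R^2_{\ge0}$ exactly when $u\in C_0$. So (W3) for this pair gives $u^\top G_*u>0$ on $C_0\setminus\{0\}$.

Work on the Euclidean unit sphere. In a fixed small neighborhood of $C_0\times\{0\}$, the first term of \eqref{eq:form} is nonnegative on the perturbed cone and the second is positive. Outside that neighborhood, \eqref{eq:form} is positive for large $k$, by \eqref{eq:pos} and compactness. The cone therefore defines a finite polyhedron.

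\emph{Step 4: areas.} Each $F_j$ has at most four sides, so its area is less than $2\pi$ if it is spacelike. Suppose that $F_p$ is spacelike. Its exterior angle at $F_j\cap F_{j+1}$ is the angle between the projections of $b_j$ and $b_{j+1}$ to $p_k^\perp$. Since $\ip{p_k}{p_k}\to0$, the cosine of this angle tends to $\sgn(a_ja_{j+1})$. So all but three exterior angles tend to $0$. By Gauss--Bonnet the area is at most $\pi+o(1)$. The same holds for $F_q$, and Lemma~\ref{lem:rec} applies.
\end{proof}

\section{The Cap Sector}\label{sec:cap}

Conjugation by a matrix of determinant $-1$ exchanges the two signs. So we may assume that a cap has positive entries $H_1,\dots,H_m$, where $m=n-1$.

Call a tuple of positive elements \emph{positive} if its \emph{total angle} $\alpha=\tau(\wt H_m\cdots\wt H_1)$ is less than $\pi/2$. The following facts will be used without further mention.
\begin{itemize}
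\item The product of a block is a positive element, by monotonicity of $\tau$.
\item By \eqref{eq:cs}, $\sum\alpha_i\le\alpha$. Equality holds when all entries commute. Otherwise the inequality is strict and the tuple is irreducible.
\item A positive element of angle greater than $\alpha_1+\alpha_2$ is a product of positive elements of angles $\alpha_1$ and $\alpha_2$. To see this, vary $\ip{b_1}{b_2}$ and conjugate.
\item Positive tuples with a fixed elliptic product lie in a compact set. Indeed, after conjugating the product to a rotation, every entry displaces every vector by an amount in $[0,\alpha]$. In a limit, each entry is positive or equal to $1$.
\end{itemize}

\begin{lemma}\label{lem:dense}
Let $(H_1,H_2,H_3)$ be an irreducible positive triple whose closing quadruple is not exceptional. Its Vieta orbit is dense among the characters of positive triples with the same angles $\alpha_1,\alpha_2,\alpha_3,\alpha$. Moreover, the closure of its equivalence class contains, with the labels in their original order,
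\begin{enumerate}
\item[(a)] a positive triple with $\alpha(H_2H_1)=\beta$, for any given $\beta\in(\alpha_1+\alpha_2,\alpha-\alpha_3)$;
\item[(b)] an irreducible triple $(1,H_2',H_3')$, if $H_1$ is parabolic.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of characters in question is bounded. It is open in the smooth part of the real surface, since real characters near that of an irreducible real triple come from nearby real triples. It is closed there, by the compactness noted above. The orbit is bounded, and it is infinite by Lemma~\ref{lem:four}. Theorem~\ref{thm:CL} gives density.

Positive triples as in (a) exist, by factoring twice. For (b), take a positive parabolic $H_1$ tending to $1$ and factor the rest of the product. The limit is irreducible because $\alpha_2+\alpha_3<\alpha$. By density and compactness, equivalent triples converge, up to relabeling, to a triple with the desired character. An irreducible character determines the triple up to conjugacy. Finally restore the order of the labels: move labels $1,2$ to the left unchanged, and exchange them if necessary. This preserves the trace of their product and preserves a trivial entry.
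\end{proof}

We shall apply this lemma when one member of the triple is the product of a block of two entries. If that product has a nontrivial limit, the block converges to a conjugate of itself along a subsequence. For an elliptic product, the conjugating matrices are bounded. For a parabolic product, the two entries are fixed real powers of it.

\begin{lemma}\label{lem:base}
Every nonexceptional cap with four entries is realized.
\end{lemma}
\begin{proof}
The AdS criterion of Theorem~\ref{thm:signs} is open and invariant under relabeling. Spacelike triangles have area less than $\pi$, so the holonomies determine the area vectors. By Lemma~\ref{lem:dense} it suffices to find one tetrahedron whose holonomy is a cap with the given angles.

Let $e$ be a unit timelike vector. In the hyperbolic plane in $e^\perp$ take a triangle of area $A_4=2\alpha_4$, with inward unit side normals $n_1,n_2,n_3$. The cone
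\[
\{se+W:\ W\in e^\perp,\ 0\le s\le(n_i,W)\text{ for }i=1,2,3\}
\]
defines a finite tetrahedron $D$ with this base and three null faces. For $o\in D$, let $A_i(o)$ be the area of the triangle spanned by $o$ and the $i$-th side. This triangle lies in a plane $s=\theta(n_i,W)$ with $0\le\theta\le1$, which is spacelike or null.

The continuous functions $A_1$, $A_2$, $A_3$, and $A_4-A_1-A_2-A_3$ have constant sum, and each vanishes on the corresponding face of $D$. On $\partial D$, the straight homotopy from them to $A_4$ times the barycentric coordinates avoids the open simplex. By degree and compactness, their image contains the closed simplex.

Choose $o$ with $A_i(o)=2\alpha_i$ for $i\le3$. It is not on the base, because $\alpha_1+\alpha_2+\alpha_3<\alpha_4$. The tetrahedron with apex $o$ has outward normal $e$ on its base and $-e-\theta_in_i$ on its other faces. So its holonomy is a cap with the required angles.
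\end{proof}

\begin{prop}\label{prop:cap}
Every nonexceptional cap is realized by a finite truncation polyhedron. If all entries are elliptic, the face of any one prescribed positive entry can be made a triangle.
\end{prop}
\begin{proof}
We use induction on $n$, starting from Lemma~\ref{lem:base}. Let $n\ge5$. Give the label $1$ to a parabolic entry if there is one, and to the prescribed entry otherwise. By Lemma~\ref{lem:open}, it suffices to realize some cap in the closure of the equivalence class.

\emph{Step 1: an irrational rotation.} Arrange that the tuple begins with $(H_3,H_4,H_1,H_2)$ and that $H_3,H_4$ do not commute. The triples $(H_3,H_4,H_1)$ and $(H_3,H_4,H_2H_1)$ are irreducible and have different total angles. In an exceptional positive triple, the angle of one entry determines the total angle. So at least one of the two is not exceptional.

By Lemma~\ref{lem:dense}(a), we may assume that $M=H_4H_3$ has angle $\beta\notin\pi\mathbb Q$, with $\beta+\sum_{i\ne3,4}\alpha_i\ne\alpha$. The sum runs over positive entries. The tuple then stays irreducible when $(H_3,H_4)$ is treated as the single entry $M$. By Lemma~\ref{lem:noncomm} we may assume that it begins with an irreducible triple $(H_1,H_2,M)$. Because $\beta\notin\pi\mathbb Q$, this triple is not exceptional. For the same reason, no quadruple containing $H_3,H_4$ as a block is exceptional.

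\emph{Step 2: a degree argument.} In each of Steps 3 and 4 we construct a continuous family of closing tuples $R(c,s)$, where $c$ lies in a small cube about a point $c_0$ and $s\ge0$. It has two properties.
\begin{enumerate}
\item[(R1)] The closure of the equivalence class contains tuples $R(c_j,s_j)$ with $s_j>0$ and $(c_j,s_j)\to(c_0,0)$.
\item[(R2)] For small $s>0$ there is a truncation polyhedron $\cP(c,s)$, with $F_1$ a triangle, that realizes $R(\Phi(c,s))$. The map $\Phi$ is continuous, has positive last coordinate, and extends continuously by $\Phi(c,0)=(c,0)$.
\end{enumerate}
By the Poincar\'e--Miranda theorem, the image of $\Phi$ contains every $(c,s)$ near $(c_0,0)$ with $s>0$. So $R(c_j,s_j)$ is realized for large $j$, as required.

\emph{Step 3: $H_1$ is parabolic.} Let $c=(H_2,\dots,H_m,\kappa)$, where $\kappa=\nu_v$ for a Euclidean unit vector $v$. Define $R(c,s)$ by $H_1=\exp(s\kappa)$, with $H_n$ fixed by closure. Lemma~\ref{lem:dense}(b) gives (R1) for some $c_0$. Twisting $H_1$ around the block $M$ replaces the limiting direction $\kappa_0$ by that of $M\cdot\kappa_0$, and leaves the other limits unchanged. As $M$ is an irrational rotation, we can put $\kappa_0$ in any open arc.

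Deleting the trivial entry of $R(c_0,0)$ leaves a nonexceptional cap with $n-1$ entries. By induction and Lemma~\ref{lem:open}, the corresponding tuples for nearby $c$ are realized by truncation polyhedra $\cP(c)$, which do not depend on $\kappa$.

Take a vertex of the negative face other than the base vertex. Its normal cone is spanned by one negative timelike vector and two independent positive causal vectors. The interior of this cone contains timelike vectors of both orientations, so it contains an open arc of positive null directions. Add a first arc to the path system, leading to this vertex. Choose $\kappa_0$ so that it is transported into that arc of directions.

Now push the null supporting plane with normal $\kappa$ inward by a parameter $s$. For small $s$ it cuts off only this vertex. The new face is a null triangle. Its based area vector is nonzero, tends to zero as $s\to0$, and has direction tending to $\kappa$. The other holonomies tend to those of $\cP(c)$. This is (R2).

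\emph{Step 4: all entries are elliptic.} Let $c=(H_2,\dots,H_m,a,\psi)$, where $\psi$ is a unit tangent vector of the hyperbolic plane at the fixed point of $H_2$. Define $R(c,s)$ by letting $H_1$ be the positive element of angle $a$ whose fixed point lies at distance $s$ in the direction $\psi$.

Apply Lemma~\ref{lem:dense}(a) with irrational multiples of $\pi$ that decrease to $\alpha_1+\alpha_2$. The fixed points of $H_1$ and $H_2$ then approach each other. Twists of $(H_1,H_2)$ are dense among the rotations about the fixed point of $H_2H_1$. So (R1) holds, and the limiting direction $\psi_0$ may be chosen freely.

Merging the first two entries of $R(c_0,0)$ gives a nonexceptional elliptic cap with $n-1$ entries. By induction and Lemma~\ref{lem:open}, the merged tuples for nearby $c$ are realized by polyhedra $\cP(c)$ in which the merged face $F$ is a triangle. Its area is $2a+2\alpha(H_2)$.

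At a corner of $F$ other than the base vertex, draw a chord cutting off a triangle of area $2a$. A hyperbolic triangle is determined by its angles. Such chords are therefore parametrized by their angle with one side, which ranges over an open interval. Split the first arc of the path system in two at an endpoint of the chord, with the first branch leading to the small triangle. The unit conormal of the chord that points into this triangle, transported to the base vertex, is a tangent vector at the fixed point of $H_2$. It turns with the chord. For $\psi$ in an open arc we can thus choose the chord, continuously in $c$, so that this vector is $\psi$. Take $\psi_0$ in that arc.

Let $N$ be the unit normal of $F$, and regard $\psi$ as the conormal of the chord. Cut $\cP(c)$ by the plane with normal $N\cosh s+\psi\sinh s$. This plane contains the chord, and for small $s>0$ it removes only the chosen corner. The new face is a triangle whose area tends to $2a$ as $s\to0$. The fixed points of the first two holonomies are at distance $s$, in a direction that tends to $\psi$. This is (R2).
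\end{proof}

\section{Main Reconstruction Theorem}\label{sec:main}

It remains to produce good tuples from large traces.

\begin{lemma}\label{lem:good}
Given $m\ge2$ and $t_1,\dots,t_m>0$, there is a constant $\Lambda$ with the following property. Let $(H_1,\dots,H_m)$ be principal with these traces, in any order, and with product $\gamma$. If $\tr\gamma>\Lambda$ and $\tau(\wt H_m\cdots\wt H_1)=0$, then the tuple is irreducible and is equivalent to a good tuple.
\end{lemma}
\begin{proof}
For large $\Lambda$ the tuple is irreducible, by the spectral radius bound used in Lemma~\ref{lem:large}. The case $m=2$ is then Lemma~\ref{lem:pair}.

Let $m\ge3$. The tuple $(H_1,\dots,H_m,\gamma^{-1})$ is admissible and has a hyperbolic entry. It is unbounded by Proposition~\ref{prop:bounded}. By Lemma~\ref{lem:large}, there are equivalent tuples, with the same label in the last position, in which the product of the last two entries has arbitrarily large positive trace.

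The braids fixing the last label are generated by the moves on the first $m$ entries and the twist of the last two. Up to overall conjugation, that twist equals a twist of the first $m-1$ entries. So we may assume that the last entry is still $\gamma^{-1}$ and that only $H_1,\dots,H_m$ have been moved.

Now $\delta=H_{m-1}\cdots H_1=H_m^{-1}\gamma$ has arbitrarily large positive trace. Its lift $\wt H_m^{-1}\wt\gamma$ displaces by less than $2\pi$, so its translation number is $0$. By induction, moves within $(H_1,\dots,H_{m-1})$ make this block good. They do not change $\delta$. Lemma~\ref{lem:extend} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conditions (i) and (ii) say that the tuple is admissible. They are necessary by Lemma~\ref{lem:nec}. The assertions about exceptional quadruples are Lemma~\ref{lem:exc}.

Let the tuple be admissible and not exceptional. If it is bounded, it is a cap by Proposition~\ref{prop:bounded}, and Proposition~\ref{prop:cap} realizes it.

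If it is unbounded, Lemma~\ref{lem:large} gives an equivalent tuple $(H_1,\dots,H_{n-2},K,L)$ with $\tr LK$ as large as we wish. Then $(K,L)$ satisfies the hypotheses of Lemma~\ref{lem:pair}, and $\tau(\wt L\wt K)=0$. By closure, Lemma~\ref{lem:good} applies to the first $n-2$ entries and makes them good. Proposition~\ref{prop:wedge} gives the polyhedron.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
A hyperbolic or parabolic element of $\SO^+(1,2)$ has a unique logarithm $E_i$, and $\ip{E_i}{E_i}\ge0$. By definition, the relative Euler class vanishes exactly when (i) holds. Exceptional quadruples have an elliptic entry. So Lemma~\ref{lem:nec} gives necessity in both models, and Theorem~\ref{thm:main} gives sufficiency.
\end{proof}

One cannot replace $\AdS^3$ by $\dS^3$ in these results.

\begin{prop}
Let $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $B=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. The admissible tuple $(A,B,B^{-1},A^{-1})$ is not the holonomy of a finite de Sitter tetrahedron for any path system.
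\end{prop}
\begin{proof}
Suppose that an equivalent tuple passes the test of Theorem~\ref{thm:signs} with $\sigma=+1$. Since $t_i>-2$, the lifts have $t_i=2$. Put $(x',y',z')=(x-2,y-2,z-2)$ and $s=x'+y'+z'$. Then $\cF=s^2+x'y'z'$ and $P_i=2s>0$. So exactly one of $x',y',z'$ is negative, say $x'$.

The conditions $Y,Z>0$ read $2s>|x'|z'$ and $2s>|x'|y'$. Multiplying them gives $4s^2>|x'|s^2$, so $-2<x<2$. But every element of the group generated by $A$ and $B$ has trace congruent to $2$ modulo $4$.
\end{proof}

\section{Discussion and Outlook}

Theorems~\ref{thm:main} and~\ref{thm:signs} separate two kinds of conditions. Lifted closure and irreducibility belong to the flat connection. Gram nondegeneracy and copositivity belong to a choice of paths. In the range of Theorem~\ref{thm:main}, a quadruple that satisfies the first kind of condition can always be made to satisfy the second by changing the paths.

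Theorem~\ref{thm:main} does not assert uniqueness. The wedge construction, for example, works for every large number of twists. For tetrahedra with the simple paths, uniqueness is proved in \cite{LP}.

Two questions are left open. First, when $n\ge5$ a spacelike face can have area $\pi$ or more. A face of area $A$ has more than $2+A/\pi$ sides, so an existence theorem in that range must involve combinatorial constraints as well as closure. Second, we do not determine which braid orbits are realized in $\dS^3$. The two exceptional orbits and the example above show that neither of the de Sitter and anti-de Sitter classes contains the other.

\appendix
\section{Trace identities}\label{app}

We prove \eqref{eq:id1} and \eqref{eq:id2}. Let $g$ be the upper left $3\times3$ block of $\cG$, and put $h=\adj g$. Put
\[
P=P_4=t_3x+t_1y+t_2z-t_1t_2t_3-2t_4 .
\]
Use this equation to eliminate $t_4$. Expansion gives the polynomial identities
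\begin{gather*}
4X=h_{12}+2t_3P,\qquad4Y=h_{23}+2t_1P,\qquad4Z=h_{13}+2t_2P,\\
8P_1=t_2h_{12}+t_3h_{13}-t_1h_{11}-2P(g_{23}-t_2t_3),\\
4\cG_{14}=2t_1P-g_{11}g_{23}-t_2t_3g_{11}-t_1t_3g_{12}-t_1t_2g_{13},
\end{gather*}
and their images under permutations of $1,2,3$. On $\cF=0$ we have $\det g=-4P^2$. Every symmetric $3\times3$ matrix satisfies
\begin{gather*}
h_{12}h_{13}-h_{11}h_{23}=g_{23}\det g,\\
h_{11}g_{11}g_{23}+h_{12}g_{22}g_{13}+h_{13}g_{33}g_{12}=g_{23}\det g-2h_{12}h_{13}.
\end{gather*}
The first of these gives $4(XZ-P_1P_4)=Yh_{11}$. By the second, both
\[
-4(\adj\cG)_{14}=4\sum_{i\le3}h_{1i}\cG_{i4}\qquad\text{and}\qquad32XZ-16P_1P_4
\]
equal $2h_{12}h_{13}+2P\sum_{i\le3}t_ih_{1i}+4P^2(g_{23}+t_2t_3)$. This proves the formula for $(\adj\cG)_{14}$. Jacobi's identity now gives
\[
h_{11}\det\cG=16P_1^2P_4^2-(4P_1P_4-8XZ)^2=-16XYZ\,h_{11}.
\]
The Fricke hypersurface is irreducible, being the image of $\SL(2,\mathbb C)^3$. So we may cancel $h_{11}$.

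Let $D$ be the left side of \eqref{eq:id2}. By \eqref{eq:id1}, the upper left $3\times3$ minor of $\adj\cG$ equals $256(D^2-4X^2Y^2Z^2)$. It also equals $(\det\cG)^2\cG_{44}=256X^2Y^2Z^2(t_4^2-4)$. Hence $D=\pm t_4XYZ$, with one sign on the whole hypersurface. At the point $t_i=2$, $x=y=z=-7$ we have $X=Y=Z=27$ and $P_i=-54$, so the sign is $+$.

\begin{thebibliography}{99}
\bibitem{Bo} P.~Boalch, The fifty-two icosahedral solutions to Painlev\'e VI, \emph{J. Reine Angew. Math.} 596 (2006), 183--214.
\bibitem{BFM} Y.~Bouilly, G.~Faraco, and A.~Maret, Mapping class group orbit closures for Deroin--Tholozan representations, arXiv:2411.10269.
\bibitem{BM} S.~Bronstein and A.~Maret, Tykhyy's conjecture on finite mapping class group orbits, arXiv:2409.04379.
\bibitem{CL} S.~Cantat and F.~Loray, Dynamics on character varieties and Malgrange irreducibility of Painlev\'e VI equation, \emph{Ann. Inst. Fourier} 59 (2009), 2927--2978. Numbering as in arXiv:0711.1579.
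\bibitem{DMS} J.~Danciger, S.~Maloni, and J.-M.~Schlenker, Polyhedra inscribed in a quadric, \emph{Invent. Math.} 221 (2020), 237--300.
\bibitem{DT} B.~Deroin and N.~Tholozan, Supra-maximal representations from fundamental groups of punctured spheres to $\mathrm{PSL}(2,\R)$, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 1305--1329.
\bibitem{DM} B.~Dubrovin and M.~Mazzocco, Monodromy of certain Painlev\'e VI transcendents and reflection groups, \emph{Invent. Math.} 141 (2000), 55--147.
\bibitem{GKM} D.~Gallo, M.~Kapovich, and A.~Marden, The monodromy groups of Schwarzian equations on closed Riemann surfaces, \emph{Ann. of Math.} 151 (2000), 625--704.
\bibitem{HHR} H.~M.~Haggard, M.~Han, and A.~Riello, Encoding curved tetrahedra in face holonomies: phase space of shapes from group-valued moment maps, \emph{Ann. Henri Poincar\'e} 17 (2016), 2001--2048.
\bibitem{HR} C.~D.~Hodgson and I.~Rivin, A characterization of compact convex polyhedra in hyperbolic 3-space, \emph{Invent. Math.} 111 (1993), 77--111.
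\bibitem{LT} O.~Lisovyy and Y.~Tykhyy, Algebraic solutions of the sixth Painlev\'e equation, \emph{J. Geom. Phys.} 85 (2014), 124--163; arXiv:0809.4873.
\bibitem{LP} H.~Liu and Q.~Pan, Holonomy reconstruction and character varieties of Lorentzian curved tetrahedra, arXiv:2605.26410.
\bibitem{Mar} A.~Maret, Totally elliptic surface group representations, arXiv:2411.19748.
\bibitem{Min} H.~Minkowski, Allgemeine Lehrs\"atze \"uber die convexen Polyeder, \emph{Nachr. Ges. Wiss. G\"ottingen} (1897), 198--219.
\bibitem{Sch} J.-M.~Schlenker, Convex polyhedra in Lorentzian space-forms, \emph{Asian J. Math.} 5 (2001), 327--363.
\end{thebibliography}

\end{document}
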